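\documentclass[12pt,a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\FB}{\overline{\mathcal F}}
\newcommand{\Ps}{P^{\star}}
\newcommand{\diam}{\operatorname{diam}}

\title{Diameters and shortcuts in the flip-graphs\\ of once punctured polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract.}
We determine the diameter of the flip-graph of a convex $n$-gon with one
interior marked point, for every placement of that point. When $n\geq5$ it is
$2n-6$, apart from explicit degenerate placements for which it is $2n-7$. We
then settle the two conjectures of Parlier and Pournin on pointihedra. The first
is true: for all $n\geq13$, a suitable placement gives a pointihedron of
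diameter $2n-7$. The second is false: the associahedron is not always strongly
convex in the pointihedron. In fact, inserting the marked point and removing it
later can save a number of flips that is linear in $n$.

\section{Introduction}

The triangulations of a convex $n$-gon $P$, linked by flips, form the graph
$\A_n$ of the associahedron. Its diameter is $2n-10$ when $n\geq13$
\cite{Pournin,STT}. Marking a point $p$ in the interior of $P$ produces a
punctured polygon $\Ps$ and two further graphs, both studied by Parlier and
Pournin \cite{PP}. In the flip-graph $\FF(\Ps)$, every triangulation has $p$ as
a vertex. In the larger graph $\FB(\Ps)$, a flip may also insert or remove $p$.
The latter is the graph of a polytope, the \emph{pointihedron}, and it contains
both $\A_n$ and $\FF(\Ps)$.

For a topological punctured disk, Parlier and Pournin found the exact diameter,
$2n-2$. For $\FF(\Ps)$ they obtained the bounds $2n-12$ and $2n-6$, and raised
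the lower one to $2n-8$ for a well chosen puncture. Our first result closes this
gap for all placements at once. An \emph{ear} of $P$ is the closed triangle
spanned by three consecutive vertices, the middle one being its \emph{tip}. We
call $p$ \emph{generic} if it lies on no diagonal of $P$, and \emph{critical} if
it lies on the boundary of the intersection of two ears with adjacent tips. A
critical point is never generic.

\begin{theorem}\label{thm:diam}
Let $P$ be a convex $n$-gon with $n\geq5$. For every placement of the puncture,
$$
\diam(\FF(\Ps))=
\begin{cases}
2n-7&\text{if $p$ is critical,}\\
2n-6&\text{otherwise.}
\end{cases}
$$
When $p$ is generic, the formula holds for all $n\geq3$.
\end{theorem}

The proof does not rely on geodesics preserving common arcs, a property that
Pournin and Wang have recently shown to fail in $\FF(\Ps)$ \cite{PW2}.

We then turn to pointihedra. When $n\geq13$, it is shown in \cite{PP} that
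$\FB(\Ps)$ has diameter at most $2n-7$, and at least $2n-8$ for some placement.
Conjecture~5.4 there asserts that $2n-7$ is attained. (Statement numbers refer
to the arXiv version of \cite{PP}.) We prove this conjecture in its whole range,
and show that it does not extend to all placements.

\begin{theorem}\label{thm:pointi}
Let $P$ be a convex $n$-gon with $n\geq13$ and let $p$ be generic. If $p$ lies
in exactly one ear of $P$, then $\diam(\FB(\Ps))=2n-7$. If $p$ lies in two ears,
then $\diam(\FB(\Ps))=2n-8$.
\end{theorem}

The lower bound is built on a triangulated sphere and a weight function due to
Doyle, Ellison, and Wang \cite{DEW}. What we add is a suitable cycle in that
sphere and the analysis of the flips that involve the puncture.

Finally, Theorem~5.5 of \cite{PP} states that $\A_n$ is strongly convex in
$\FB(\Ps)$ for certain punctures close to the boundary: every geodesic between
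two triangulations of $P$ stays in $\A_n$. Conjecture~5.6 asserts the same for
all punctures. We show that it fails as soon as $p$ is far enough from the
boundary. The \emph{depth} of $p$ is the least number of vertices of $P$ in an
open half-plane bounded by a line through $p$.

\begin{theorem}\label{thm:short}
There are positive constants $\varepsilon$ and $D_0$ with the following
property. If $P$ is a convex $n$-gon and $p$ has depth $D\geq D_0$, then $P$ has
two triangulations $U$ and $V$ such that
$$
d_{\FB(\Ps)}(U,V)\leq d_{\A_n}(U,V)-\varepsilon D.
$$
In particular, no geodesic of $\FB(\Ps)$ between $U$ and $V$ stays in $\A_n$.
\end{theorem}

By the centerpoint theorem, every convex $n$-gon has a point of depth at least
$n/3-2$. The saving is then linear in $n$, which is the largest possible order.

The proof combines two known kinds of arguments. Subdividing boundary edges in
order to force flips is in the spirit of the constructions of Wang \cite{Wang},
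Pournin and Wang \cite{PW1}, and Dorfer \cite{Dorfer}. Using hyperbolic volume
to show that an efficient sequence of flips is mostly a cone goes back to
Sleator, Tarjan, and Thurston \cite{STT}. The closest earlier work is
\cite{PW2}, where forced flips and hyperbolic volume are used together to study
the triangulations of $\Ps$ that contain a given arc.

Two questions are left open. We do not determine the diameter of $\FB(\Ps)$ for
placements other than those of Theorem~\ref{thm:pointi}, and we do not find the
least possible value of $D_0$.

\section{Preliminaries}

\subsection{Geometric flip-graphs}

Denote the vertices of $P$ counterclockwise by $v_i$, where $i\in\mathbb Z$ and
$v_{i+n}=v_i$. Let $\theta_i$ be the argument of $v_i-p$, chosen increasing in
$i$ with $\theta_{i+n}=\theta_i+2\pi$. Note that $p$ lies in the ear with tip
$v_i$ exactly when $\theta_{i+1}-\theta_{i-1}\geq\pi$.

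In a triangulation of $\Ps$, the neighbors of $p$ span a convex polygon with $p$
in its interior, which we call the \emph{core}. If $p$ lies in an ear, the tip
of that ear therefore belongs to every core. A triangle or a convex
quadrilateral of the triangulation that does not have $p$ as a vertex lies in an
open half-plane bounded by a line through $p$. We always list its vertices with
increasing indices whose arguments differ by less than $\pi$. There are thus two
kinds of flips in $\FF(\Ps)$:
\begin{align*}
\{v_iv_jv_k,\ v_iv_kv_l\}&\longleftrightarrow\{v_iv_jv_l,\ v_jv_kv_l\}
&&(i<j<k<l,\ \theta_l-\theta_i<\pi),\\
\{pv_iv_j,\ pv_jv_k\}&\longleftrightarrow\{pv_iv_k,\ v_iv_jv_k\}
&&(i<j<k,\ \theta_k-\theta_i<\pi).
\end{align*}
A flip of the second kind removes $v_j$ from the core, or adds it. Any edge of
the core that is a diagonal of $P$ can be flipped so as to add a vertex.

We will use two facts about $\A_n$. First, an arc common to two triangulations
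belongs to all the triangulations on any geodesic between them
\cite[Lemma~3]{STT}. Second, let $n\geq4$ and contract an edge $e$ of $P$ to a
point in every triangulation along a path. The flips that change the triangle
incident to $e$ disappear, and the others form a path in $\A_{n-1}$
\cite[Section~2]{Pournin}.

\subsection{Pointihedra}

The graph $\FB(\Ps)$ is the disjoint union of $\A_n$ and $\FF(\Ps)$, together
with the flips that insert $p$ into a triangulation of $P$. Such a flip joins
$p$ to the vertices of the triangle that contains it. If $p$ lies on a diagonal
of the triangulation, the flip erases that diagonal and joins $p$ to the four
vertices around it. By \cite[Lemma~5.1]{PP}, we have
$\diam(\FB(\Ps))\leq\diam(\A_n)+3$. Hence
\begin{equation}\label{eq:upper}
\diam(\FB(\Ps))\leq2n-7\qquad\text{when }n\geq13.
\end{equation}

\subsection{Potentials}\label{sec:potentials}

The following way of bounding flip distances comes from \cite{STT} and was
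developed in \cite{MT,DEW}. Give a label to each vertex, and let $w$ be an
alternating function of three labels. The \emph{potential} of a triangulation is
the sum of $w(a,b,c)$ over its triangles, listed counterclockwise. A flip that
involves four points with labels $a,b,c,d$ changes the potential by
$$
\pm\,\partial w(a,b,c,d)=\pm\bigl(w(b,c,d)-w(a,c,d)+w(a,b,d)-w(a,b,c)\bigr).
$$
This includes the insertion and removal of a generic puncture. The change is
zero when two of the four labels coincide.

\section{The punctured polygon}

We prove Theorem~\ref{thm:diam} by giving matching upper and lower bounds. The
first assertion of the next lemma is \cite[Lemma~4.6]{PP}.

\begin{lemma}\label{lem:upper}
The diameter of $\FF(\Ps)$ is at most $2n-6$. If $p$ is critical and $n\geq5$,
it is at most $2n-7$.
\end{lemma}
\begin{proof}
Consider two triangulations $U$ and $V$ whose cores have $a$ and $b$ vertices.
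Adding vertices until each core is the whole of $P$ connects them with
$2n-a-b$ flips. It remains to treat the case when $p$ is critical and $a=b=3$.

By symmetry, $p$ lies on $v_0v_2$ and in the ear with tip $v_0$. Every
triangulation then contains the triangle $pv_0v_1$. The cores of $U$ and $V$ are
$v_0v_1v_i$ and $v_0v_1v_j$, and we may assume that $3\leq i\leq j\leq n-1$. Let
$W$ be the triangulation in which $v_i$ is joined to $p$ and to all the other
vertices. It has $n-2$ interior arcs at $v_i$.

In any triangulation other than $W$, some triangle at $v_i$ has an opposite side
that is neither an edge of $P$ nor one of $pv_0$ and $pv_1$. The quadrilateral
around that side is convex. Indeed, only an angle at $p$ could be an obstacle,
and such an angle lies within $\angle v_1pv_i$ or $\angle v_ipv_0$. Flipping
that side adds an arc at $v_i$. Hence $d(U,V)\leq2n-4-g$, where $g$ is the total
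number of interior arcs at $v_i$ in $U$ and in $V$.

If $i<n-1$, then $v_ip$, $v_iv_0$, and $v_iv_1$ are interior arcs of $U$. If
$i=n-1$, then $v_ip$ and $v_iv_1$ are interior arcs of both $U$ and $V$. In
either case $g\geq3$.
\end{proof}

The lower bounds exploit the fact that no arc can span an angle of $\pi$ or
more. A \emph{block} is a set $X=\{v_r,\dots,v_s\}$ with
$\theta_s-\theta_r<\pi$, together with two indices $\lambda<r$ and $\mu>s$, its
\emph{posts}, such that $\theta_\mu-\theta_\lambda\geq\pi$. The block is
\emph{snug} if $\lambda=r-1$ and $\mu=s+1$. Give a triangle $v_iv_jv_k$ the
weight
$$
+1\ \text{ if }r\leq i<j\leq s\text{ and }k\geq\mu,\qquad
-1\ \text{ if }i\leq\lambda\text{ and }r\leq j<k\leq s.
$$
All other triangles, including those at $p$, have weight $0$. Denote by
$\varphi_X(T)$ the total weight of the triangles of $T$.

\begin{lemma}\label{lem:block}
A flip changes $\varphi_X$ by at most $1$, and does not change it unless at
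least two vertices of its quadrilateral are in $X$. If $X$ is snug, then
$\varphi_X$ is also unchanged when the quadrilateral consists of two vertices of
$X$ and two vertices of $P$ that both precede $X$ or both follow it.
\end{lemma}
\begin{proof}
Only triangles with exactly two vertices in $X$ have non-zero weight. Suppose
that the quadrilateral has three vertices in $X$. The three triangles that
contain the fourth vertex then have the same weight. Two of them are on one side
of the flip and one is on the other, so the change is at most $1$.

Suppose now that it has exactly two vertices in $X$. These are consecutive on
the quadrilateral, so the flip replaces one triangle containing both by another.
The weights of these two triangles cannot be $+1$ and $-1$, because the
quadrilateral would span an angle of at least $\theta_\mu-\theta_\lambda\geq\pi$.
In the last situation of the statement, the two weights are equal.
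\end{proof}

\begin{lemma}\label{lem:generic}
If $p$ is generic, then $\diam(\FF(\Ps))\geq2n-6$.
\end{lemma}
\begin{proof}
Choose the indices so that the ray from some vertex through $p$ leaves $P$ by
the edge $v_{-1}v_0$. The indices $i$ with
$\theta_{-1}+\pi<\theta_i<\theta_0+\pi$ then form a non-empty interval
$[r,s]$, where $1\leq r\leq s\leq n-2$. Consider the three blocks
\begin{align*}
A&=\{v_0,\dots,v_{r-1}\}&&\text{with posts $-1$ and $r$,}\\
B&=\{v_r,\dots,v_s\}&&\text{with posts $0$ and $n-1$,}\\
C&=\{v_{s+1},\dots,v_{n-1}\}&&\text{with posts $s$ and $n$.}
\end{align*}
The required inequalities on angles follow from the definition of $r$ and $s$.
Both $A$ and $C$ are snug.

Let $U$ be the triangulation with core $v_0v_sv_{s+1}$ in which $v_r$ is joined
to all of $A$, and $v_0$ to all of $B\cup C$. Let $V$ be the triangulation with
core $v_{r-1}v_rv_{n-1}$ in which $v_{n-1}$ is joined to all of $A\cup B$, and
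$v_s$ to all of $C$. Both cores do contain $p$ in their interior. Each of the
$n-3$ edges of $P$ within a block contributes $+1$ to
$$
\varphi=\varphi_A-\varphi_B+\varphi_C
$$
in $U$, and $-1$ in $V$. Hence $\varphi(U)-\varphi(V)=2n-6$.

By Lemma~\ref{lem:block}, a flip can affect two terms of $\varphi$ only if its
quadrilateral has two vertices in each of two blocks. One of these blocks is
snug, and its term is then unchanged. So $\varphi$ changes by at most $1$ at
each flip.
\end{proof}

\begin{lemma}\label{lem:degenerate}
If $p$ is not generic and $n\geq5$, then $\diam(\FF(\Ps))\geq2n-7$. If in
addition $p$ is not critical, then $\diam(\FF(\Ps))\geq2n-6$.
\end{lemma}
\begin{proof}
Assume that $p$ lies on the diagonal $v_0v_s$, where $2\leq s\leq n-2$. The sets
$A=\{v_1,\dots,v_{s-1}\}$ and $B=\{v_{s+1},\dots,v_{n-1}\}$ are snug blocks. By
Lemma~\ref{lem:block}, a flip changes at most one of $\varphi_A$ and
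$\varphi_B$, and by at most $1$. Call a flip \emph{idle} if it changes neither.
A flip that adds $v_0$ or $v_s$ to the core, or removes it, is idle, because its
quadrilateral has a single vertex in each block.

In each of the three cases below, we give triangulations $U$ and $V$ on which
$\varphi_A-\varphi_B$ or $\varphi_A+\varphi_B$ takes the values $n-4$ and $4-n$.
A path between them thus has at least $2n-8$ flips that are not idle, and it
suffices to count idle flips.

\emph{Case 1: $p$ lies in neither of the ears with tips $v_0$ and $v_s$.}
Let $U$ have core $v_1v_sv_{n-1}$, with $v_s$ joined to all of $A\cup B$. Let
$V$ have core $v_0v_{s-1}v_{s+1}$, with $v_0$ joined to all of $A\cup B$. We use
$\varphi_A-\varphi_B$. One flip must add $v_0$ to the core and another must
remove $v_s$, so $d(U,V)\geq2n-6$.

In the remaining cases we may assume that $p$ lies in the ear with tip $v_0$,
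that is, $\theta_{n-1}-\theta_1\leq\pi$. We use $\varphi_A+\varphi_B$. Let $U$
have core $v_0v_1v_{s+1}$, with $v_s$ joined to all of $A$ and $v_0$ to all of
$B$. This is possible provided that $|B|\geq2$.

\emph{Case 2: $|A|\geq2$ and $|B|\geq2$.}
Let $V$ have core $v_0v_{s-1}v_{n-1}$, with $v_0$ joined to all of $A$ and $v_s$
to all of $B$. If $v_s$ enters the core along a path from $U$ to $V$, it also
leaves it, and we have two idle flips.

Otherwise, every triangulation on the path has exactly one triangle of the form
$av_sb$ with $a\in A$ and $b\in B$. This triangle is $v_1v_sv_{s+1}$ in $U$ and
$v_{s-1}v_sv_{n-1}$ in $V$. A flip changes at most one of $a$ and $b$, so at
least two flips modify it. The quadrilateral of such a flip has the form
$aa'v_sb$ with $a,a'\in A$, or $av_sbb'$ with $b,b'\in B$. These flips are idle
by Lemma~\ref{lem:block}. Again $d(U,V)\geq2n-6$.

\emph{Case 3: one of the blocks is a single vertex.}
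By symmetry $A=\{v_1\}$, and $|B|\geq2$ since $n\geq5$. Here $p$ lies on
$v_0v_2$ and in the ear with tip $v_0$, so it is critical. Let $V$ have core
$v_0v_1v_2v_{n-1}$, with $v_2$ joined to all of $B$. Some flip must add $v_2$ to
the core, so $d(U,V)\geq2n-7$.
\end{proof}

Theorem~\ref{thm:diam} follows from Lemmas~\ref{lem:upper}, \ref{lem:generic},
and~\ref{lem:degenerate}.

\section{The diameter of the pointihedron}

Let $\rho$ be the alternating function of three integers such that, for $a<b<c$,
$$
\rho(a,b,c)=
\begin{cases}
1&\text{if $b=a+1$, or if $b=a+2$ and $c=a+3$,}\\
-1&\text{if $a+3\leq b\leq a+5$ and $c\geq a+6$,}\\
0&\text{otherwise.}
\end{cases}
$$
This function and the next lemma are from \cite{DEW}, where the lemma is checked
by computer. We include a short verification.

\begin{lemma}\label{lem:rho}
For all integers $a,b,c,d$, we have $|\partial\rho(a,b,c,d)|\leq1$.
\end{lemma}
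\begin{proof}
We may assume that $0=a<b<c<d$. Write $\nu=\partial\rho(0,b,c,d)$, and let
$[\,\cdot\,]$ be $1$ or $0$ according to whether a condition holds. If $c\geq6$
or $b\geq3$, the last three terms of $\nu$ cancel and $\nu=\rho(b,c,d)$. If
$c=2$, then $\nu=1-[d=3]$. If $b=1$ and $3\leq c\leq5$, then
$\nu=\rho(1,c,d)+[d\geq6]$, and the first term is positive only when $d=4$.
Finally, if $b=2$ and $c$ is $3$, $4$, or $5$, then $\nu$ is $[d\geq6]$, $1$, or
$1-[d\geq8]$, respectively.
\end{proof}

For $n\geq13$, let $S$ be the oriented triangulated sphere of \cite{DEW} with
vertices $0,1,\dots,n$ and faces
\begin{align*}
&(0,k+1,k)&&\text{for }1\leq k\leq4,\\
&(k,k+1,k+6)\text{ and }(k,k+6,k+5)&&\text{for }0\leq k\leq n-6,\\
&(n,k,k+1)&&\text{for }n-5\leq k\leq n-2.
\end{align*}
On the first four faces, $\rho$ takes the values $-1,-1,0,0$. On each of the
other $2n-6$ faces it is $1$. The sum of $\rho$ over $S$ is therefore $2n-8$.
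Any two vertices that differ by $1$, $5$, or $6$ are adjacent, and the neighbors
of vertex $1$ are $0,2,7,6$.

For $k\leq n$, write $k{\nearrow}$ for the list $k,k+6,k+12,\dots$ of integers
not exceeding $n$, and ${\searrow}k$ for the same list reversed. Then
\begin{equation}\label{eq:cycle}
0,\ 2,\ 3,\ 4{\nearrow},\ {\searrow}9,\ 8{\nearrow},\ {\searrow}7,\
12{\nearrow},\ {\searrow}5,\ 6
\end{equation}
is a cycle in $S$ through every vertex except $1$. Indeed, where a rising list
meets a falling one, the two entries lie in $[n-5,n]$ and have consecutive
residues modulo $6$, so they differ by $1$ or $5$. This cycle cuts $S$ into two
disks, and looking around vertex $0$ shows that one of them contains vertex $1$
while the other contains the triangles $023$, $034$, $045$, and $056$.

\begin{lemma}\label{lem:pointi}
If $n\geq13$ and $p$ is a generic point that lies in exactly one ear of $P$,
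then $\diam(\FB(\Ps))\geq2n-7$.
\end{lemma}
\begin{proof}
Let $v_0$ be the tip of that ear. The ray from $v_0$ through $p$ leaves $P$ by
an edge $v_jv_{j+1}$. Since $p$ lies in no other ear, $2\leq j\leq n-3$. After a
reflection we may assume that $j\geq3$, so that $p$ lies in the triangle
$v_0v_3v_{n-2}$.

Label $v_0,\dots,v_{n-1}$ by the entries of \eqref{eq:cycle}, and refer to these
vertices by their labels. Then $p$ lies in the triangle $045$ and in the ear
$602$. The disk that avoids vertex $1$ becomes a triangulation $U$ of $P$. The
other disk becomes a triangulation $T'$ of $\Ps$ with core $0276$, the role of
$1$ being played by $p$. Let $T$ be obtained by inserting $p$ into $U$. Its core
is $045$. We show that $T$ and $T'$ are at distance at least $2n-7$.

For $z\in\{0,1\}$, let $\Phi_z$ be the potential defined by $\rho$ when $p$ is
given the label $z$. The two potentials agree on $\A_n$, and by
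Lemma~\ref{lem:rho} a flip changes each of them by at most $1$. The face
$(0,3,2)$ of $U$ is clockwise in $P$, so the sum of $\rho$ over $S$ is
$\Phi_1(T')-\Phi_1(U)$. Moreover $\Phi_0(T)=\Phi_0(U)$, and the four triangles
at $p$ in $T'$ contribute $2$ to $\Phi_1$ and $0$ to $\Phi_0$. Hence
\begin{equation}\label{eq:diffs}
\Phi_1(T')-\Phi_0(T)=2n-8\qquad\text{and}\qquad\Phi_0(T')-\Phi_0(T)=2n-10.
\end{equation}

Consider a path from $T$ to $T'$. Since $p$ lies in the ear with tip $0$, every
triangulation of $\Ps$ contains the arc $p0$. Any flip that involves both $p$
and $0$ leaves $\Phi_0$ unchanged.

First assume that $p$ is removed along the path. Follow $\Phi_0$ up to and
including the first removal, and $\Phi_1$ afterwards. The total increase is
$2n-8$, to which the removal contributes nothing. The path therefore has length
at least $2n-7$.

Now assume that $p$ is never removed. By \eqref{eq:diffs}, it is enough to find
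three flips that do not increase $\Phi_0$. The triangles incident to the arc
$p0$ are $p04$ and $p50$ in $T$, and $p02$ and $p60$ in $T'$. No flip modifies
both triangles, so at least two flips modify one of them, and these leave
$\Phi_0$ unchanged. If there are three such flips, we are done.

Otherwise a single flip replaces $p04$ by $p02$. It adds $2$ to the core, so the
triangle $024$ is present just before it. As $T$ contains $023$, an earlier flip
replaces some triangle $02c$ by $024$. Here $c\neq p$, since this would be a
third flip modifying a triangle incident to $p0$. If $c=3$, the change in
$\Phi_0$ is
$$
\rho(0,2,4)+\rho(2,3,4)-\rho(0,2,3)-\rho(0,3,4)=0.
$$
If $c\geq5$, then $0,2,4,c$ are in counterclockwise order and the change is
$$
\rho(0,2,4)+\rho(0,4,c)-\rho(0,2,c)-\rho(2,4,c)=-1.
$$
This provides the third flip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointi}]
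The first assertion follows from Lemma~\ref{lem:pointi} and \eqref{eq:upper}.
If $p$ lies in two ears, their tips are adjacent, say $v_0$ and $v_1$. Every
triangulation of $\Ps$ then contains the triangle $pv_0v_1$, and no diagonal of
$P$ separates $p$ from the edge $v_0v_1$. Move $p$ across that edge, so that it
becomes a vertex of a convex $(n+1)$-gon. The triangulations of $P$ correspond
to those with an ear at $p$, the triangulations of $\Ps$ correspond to all the
others, and flips correspond to flips. Hence $\FB(\Ps)$ is isomorphic to
$\A_{n+1}$, whose diameter is $2n-8$ \cite{Pournin}.
\end{proof}

\section{The geometry of the pointihedron}

The idea behind Theorem~\ref{thm:short} is the following. Suppose that the
vertices of a polygon must each become the tip of an ear, over and over, in a
prescribed order. With a central puncture this costs two flips per ear. Without
it, one can use a vertex of the polygon as a center, but this vertex has to be
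abandoned whenever its own turn comes. We first prove that the average cost then
exceeds two. We next construct triangulations whose geodesics are forced to
perform this task.

\subsection{Repeated ears}

Index the vertices of a convex $2m$-gon counterclockwise by
$\mathbb Z/2m\mathbb Z$. A \emph{schedule of height $h$} is a sequence
$R_0,R_1,\dots$ of triangulations of this polygon, consecutive ones being equal
or related by a flip, together with an index $\tau(i,t)$ for each pair $(i,t)$
with $1\leq t\leq h$ and $i+t$ odd, such that
\begin{itemize}
\item[(i)] $R_{\tau(i,t)}$ contains the diagonal $\{i-1,i+1\}$, and
\item[(ii)] $\tau(i,t)<\tau(i\pm1,t+1)$ whenever $t<h$.
\end{itemize}
We refer to the $mh$ pairs $(i,t)$ as \emph{visits}.

We need some classical facts on hyperbolic volume \cite{Milnor,Zagier}. For
distinct $a,b,c\in\mathbb C$, let $w(a,b,c)$ be the signed volume of the ideal
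tetrahedron of $\mathbb H^3$ with vertices $\infty,a,b,c$. This function is
alternating, and it is the Bloch--Wigner dilogarithm of $(c-a)/(b-a)$. That
dilogarithm is smooth near $e^{\pm\pi\sqrt{-1}/3}$, where it attains its extreme
values $\pm V_0$. Moreover, $|\partial w(a,b,c,d)|$ is the volume of the ideal
tetrahedron $abcd$. It depends continuously on the cross-ratio and is at most
$V_0$, with equality only for a regular tetrahedron. If $abc$ is equilateral,
equality forces $d$ to be its center or $\infty$.

\begin{lemma}\label{lem:schedule}
There are an integer $m\geq6$ and a number $c>0$ such that every schedule of
height $h\geq2$ in the $2m$-gon contains at least $(2m+c)h-5m$ flips.
\end{lemma}
\begin{proof}
Consider a schedule with $k$ flips, and put $x=k-2mh+4m$. Treat flips and visits
as successive events. Initially, give vertex $i$ the label $(i,0)$ if $i$ is
even and $(i,1)$ if $i$ is odd. The visit $(i,t)$ changes the label of $i$ from
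$(i,t-1)$ to $(i,t+1)$. By (ii), its neighbors have the labels $(i\pm1,t)$ at
that moment. Call the second coordinate of a label its \emph{height}.
Neighboring vertices always have heights that differ by $1$, so
\begin{equation}\label{eq:heights}
\text{labels that are in use at the same time differ in height by at most $m$.}
\end{equation}
By (i), the visit $(i,t)$ modifies a single labelled triangle. It replaces
$f_-(i,t)$ by $f_+(i,t)$, where
$$
f_\pm(i,t)=\{(i-1,t),\ (i,t\pm1),\ (i+1,t)\}.
$$
We call these triples the \emph{faces} of level $t$. The map
$\xi(i,t)=(t\sqrt3+i\sqrt{-1})/2$ identifies them with unit triangles in the
quotient of the triangular lattice by the translation $m\sqrt{-1}$. Two labels
are \emph{adjacent} if they are neighbors in this quotient. We identify a flip
with the four labels of its quadrilateral. It is \emph{local} if it consists of
a face and a label adjacent to a vertex of that face. Let $\ell$ be the number
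of local flips.

\medskip\noindent\emph{Step 1: there are few local flips.}
Place each label at the point $\exp(2\pi\xi/m)$ of $\mathbb C$, and consider the
potential defined by $w$. Its absolute value is at most $(2m-2)V_0$, and a flip
changes it by at most $V_0$.

Listed in the order $i-1,i,i+1$, the face $f_\pm(i,t)$ has shape
$(c-a)/(b-a)=e^{\pm\pi\sqrt{-1}/3}+O(1/m)$, uniformly in $i$ and $t$. Since the
dilogarithm is stationary at these two points, each visit increases the
potential by at least $2V_0-C/m^2$, where $C$ is an absolute constant.

Up to translation, a local flip is one of finitely many configurations in the
lattice. None of them is a regular ideal tetrahedron, because the center of a
unit triangle is not a lattice point. Translating $\xi$ does not affect the
cross-ratio of the points $\exp(2\pi\xi/m)$, and this cross-ratio tends to that
of the lattice points as $m\to\infty$. Hence there is an absolute constant
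$\delta>0$ such that, for all large $m$, a local flip changes the potential by
at most $V_0-\delta$. Summing over all events gives
$$
mh(2V_0-C/m^2)-kV_0+\delta\ell\leq4mV_0,
$$
or equivalently
\begin{equation}\label{eq:local}
\delta\ell\leq V_0x+Ch/m.
\end{equation}

\medskip\noindent\emph{Step 2: most flips are cones over faces.}
Consider a triple that contains a label of height between $2$ and $h-1$. It is
not a triangle of the initial or the final labelled triangulation, so it is
created or destroyed an even number of times. A flip creates or destroys exactly
the four triples it contains. Each face is created or destroyed by exactly one
visit, and no other triple is. Therefore
\begin{equation}\label{eq:parity}
\text{such a triple lies in an odd number of flips if and only if it is a face.}
\end{equation}
For each of the $2mh-4m$ faces $f$ of levels $2$ to $h-1$, choose a flip
$\sigma(f)$ containing it, and let $a(f)$ be the fourth label of that flip. Call
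a flip \emph{plain} if it is one of the $\sigma(f)$ and is not local. Let $e$ be
the number of flips that are not plain. A flip that contains two faces is local,
so $2mh-4m\leq(k-e)+4\ell$. Together with \eqref{eq:local}, this yields
\begin{equation}\label{eq:few}
e\leq x+4\ell\leq\Bigl(1+\frac{4V_0}{\delta}\Bigr)x+\frac{4Ch}{\delta m}.
\end{equation}

\medskip\noindent\emph{Step 3: the apex of the cone must change often.}
Let $f$ and $f'$ be faces of levels $2$ to $h-1$ with a common edge $\eta$. We
claim that, if every flip containing $\eta$ is plain, then $a(f)=a(f')$.

Indeed, let $\sigma(g)$ be a plain flip containing $\eta$. As it is not local,
$a(g)$ is not an endpoint of $\eta$. So $\eta\subset g$, and $g$ is $f$ or $f'$.
The triple $\eta\cup\{a(f)\}$ is not a face, since $\sigma(f)$ is not local. By
\eqref{eq:parity} it lies in a second flip, which must be $\sigma(f')$. As this
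triple is not $f'$, we get $a(f)=a(f')$.

The faces split into $m$ strips, one for each even $i$:
$$
f_-(i,1),\ f_+(i,1),\ f_-(i+1,2),\ f_+(i+1,2),\ f_-(i,3),\ f_+(i,3),\ \dots
$$
Consecutive faces in a strip share an edge. Within levels $2$ to $h-1$, each
strip contains $\lfloor(h-2)/(2m+2)\rfloor$ disjoint pieces of $2m+2$
consecutive levels. The first and last faces of a piece contain labels whose
heights differ by more than $2m$, so by \eqref{eq:heights} the label $a(f)$ is
not constant on the piece. By the claim, two consecutive faces of the piece
share an edge that lies in a flip that is not plain. These edges are distinct,
and a flip contains at most six of them. Since $m\geq6$,
\begin{equation}\label{eq:many}
e\geq\frac m6\Bigl\lfloor\frac{h-2}{2m+2}\Bigr\rfloor\geq\frac h{14}-m.
\end{equation}

Now fix $m$ so large that Step~1 applies and $4C/(\delta m)\leq1/28$. By
\eqref{eq:few} and \eqref{eq:many}, we have $x\geq ch-m$ with
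$c=1/(28+112V_0/\delta)$. This is the desired bound.
\end{proof}

\subsection{A pair of triangulations}

Fix $m$ and $c$ as in Lemma~\ref{lem:schedule}. Fix an even integer $h>4m$ such
that
\begin{equation}\label{eq:h}
(2m+c)(h-4m)-5m\geq2mh+1,
\end{equation}
and put $\beta=2mh+3$. For a positive integer $q$, let
$$
H=qh,\qquad N=mH,\qquad s=\beta H/2+1,\qquad M=2ms.
$$

Split the vertices of a convex $M$-gon into $2m$ \emph{chains} of $s$
consecutive vertices, indexed counterclockwise by $\mathbb Z/2m\mathbb Z$. Give
the vertices of each chain equally spaced heights. In counterclockwise order,
these rise from $0$ to $H$ on even chains, and fall from $H+1$ to $1$ on odd
chains. The top end of chain $i$ is next to the top end of one neighboring
chain, denoted by $i^\uparrow$. Its bottom end is next to the bottom end of the
other, denoted by $i^\downarrow$.

When $i+t$ is even, let $v(i,t)$ be the vertex of height $t$ on chain $i$. When
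$i+t$ is odd and $1\leq t\leq H$, the \emph{track} $(i,t)$ is the path of
$\beta$ boundary edges from $v(i,t-1)$ to $v(i,t+1)$. Its vertices other than
the two ends are \emph{inner}. There are $N$ tracks.

Join every vertex of each track $(i,t)$ to $v(i^\uparrow,t)$. The resulting fans
triangulate everything outside the $2m$-gon $Q^-$ spanned by the bottom ends of
the chains. Triangulate $Q^-$ arbitrarily and call the result $U$. Likewise,
join every vertex of each track $(i,t)$ to $v(i^\downarrow,t)$, triangulate the
$2m$-gon $Q^+$ spanned by the top ends arbitrarily, and call the result $V$.

\begin{lemma}\label{lem:cheap}
Place a puncture in the $M$-gon so that any three consecutive chains span an
angle less than $\pi$ around it. Then $U$ and $V$ are at distance at most
$(\beta+2)N+4m$ in the pointihedron.
\end{lemma}
\begin{proof}
By assumption, a polygon with one vertex on each chain contains the puncture in
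its interior, even after one of its vertices is removed. Insert the puncture
into $U$ and enlarge the core to $Q^-$. This takes at most $2m$ flips.

Now process the tracks in order of increasing $t$. When the turn of $(i,t)$
comes, the core contains $v(i,t-1)$ and both $v(i\pm1,t)$. Remove $v(i,t-1)$
from the core, which creates the arc between $v(i-1,t)$ and $v(i+1,t)$. Behind
this arc, $\beta$ flips replace the fan from $v(i^\uparrow,t)$ over the track by
the fan from $v(i^\downarrow,t)$. One more flip adds $v(i,t+1)$ to the core.

After these $(\beta+2)N$ flips, the core is $Q^+$ and the triangulation agrees
with $V$ outside it. At most $2m$ further flips lead to $V$.
\end{proof}

\begin{lemma}\label{lem:costly}
The distance of $U$ and $V$ in $\A_M$ is at least $(\beta+2)N+q$.
\end{lemma}
\begin{proof}
Let $T_0,\dots,T_k$ be a geodesic from $U$ to $V$. Call the track $(i,t)$
\emph{direct} if, for two of its inner vertices $y$ and $z$, some flip replaces
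the triangle $yz\,v(i^\uparrow,t)$ by $yz\,v(i^\downarrow,t)$. In this case,
choose such a flip and let $T_{\tau(i,t)}$ be the triangulation it produces.
That triangulation contains the arc between $v(i-1,t)$ and $v(i+1,t)$.

We first claim that, for direct tracks $(i,t)$ and $(j,u)$,
\begin{equation}\label{eq:order}
j=i\pm1\text{ and }t<u\quad\Longrightarrow\quad\tau(i,t)<\tau(j,u).
\end{equation}
The flip chosen for $(i,t)$ removes an arc $\gamma$ of $U$, which joins an inner
vertex of that track to $v(i^\uparrow,t)$. The flip chosen for $(j,u)$
introduces an arc $\gamma'$ of $V$, which joins an inner vertex of that track to
$v(j^\downarrow,u)$. These two arcs cross. Indeed, if $j=i^\uparrow$, then
$\gamma$ cuts off the upper parts of chains $i$ and $j$, while $\gamma'$ joins a
vertex of chain $j$ higher than $t$ to a third chain. If $j=i^\downarrow$, then
$\gamma'$ cuts off the lower parts of these chains, while $\gamma$ joins a
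vertex of chain $i$ lower than $u$ to a third chain. Since geodesics preserve
common arcs, $\gamma$ belongs to all the triangulations before $T_{\tau(i,t)}$,
and $\gamma'$ to all those from $T_{\tau(j,u)}$ on. As the two flips are
distinct, \eqref{eq:order} follows.

Now contract the $\beta N$ edges of the tracks, one at a time. Start with the
$\beta-2$ edges between inner vertices of each track that is not direct. During
this first phase, no vertex $v(i,t)$ is merged with another. When an edge of
such a track $(i,t)$ is contracted, the triangle incident to it has apex
$v(i^\uparrow,t)$ at the start of the current path and $v(i^\downarrow,t)$ at
the end. If only one flip changed this triangle, the flip it comes from in the
original path would make the track direct. So each of these contractions deletes
at least two flips. Each remaining contraction deletes at least one, because the
two apices still lie on different chains.

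In the end every chain is a point, and $T_0,\dots,T_k$ has become a sequence
$R_0,\dots,R_k$ of triangulations of a $2m$-gon. If this sequence contains $k'$
flips and $r$ tracks are not direct, then
\begin{equation}\label{eq:count}
k\geq\beta N+(\beta-2)r+k'.
\end{equation}

For $0\leq b<q$, let \emph{band} $b$ consist of the tracks with
$bh<t\leq bh+h$. To a band whose tracks are all direct, associate the interval
$$
J_b=[\tau(0,bh+1),\ \tau(1,bh+h)].
$$
These intervals are pairwise disjoint by \eqref{eq:order}. Consider a track
$(i,t)$ of such a band with $bh+2m<t\leq bh+h-2m$. One can go from $(0,bh+1)$ to
$(i,t)$, and then to $(1,bh+h)$, by steps $(\pm1,+1)$. Hence $\tau(i,t)\in J_b$
by \eqref{eq:order}. After shifting $t$ by $bh+2m$, these indices turn
$(R_j)_{j\in J_b}$ into a schedule of height $h-4m$. By
Lemma~\ref{lem:schedule} and \eqref{eq:h}, it contains at least $2mh+1$ flips.

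Any other band has a track that is not direct, which contributes
$\beta-2=2mh+1$ to \eqref{eq:count}. Therefore
$k\geq\beta N+q(2mh+1)=(\beta+2)N+q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Recall that $m$, $h$, and $\beta$ are absolute constants and that
$M=m\beta hq+2m$. For $D$ large, take the largest $q$ such that $M\leq D$.

By Steinitz's theorem, a planar set whose convex hull has $p$ in its interior
contains a subset of at most four points with the same property. Removing four
vertices lowers the depth by at most $4$. We can therefore find
$\lfloor M/4\rfloor$ pairwise disjoint such subsets among the vertices of $P$.
Complete their union to a set $W$ of exactly $M$ vertices. Every open half-plane
bounded by a line through $p$ contains at least $\lfloor M/4\rfloor\geq3s$
points of $W$. In particular, any $3s$ consecutive points of $W$ span an angle
less than $\pi$ around $p$.

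Construct $U$ and $V$ in the convex hull of $W$, and extend them to $P$ by the
same arcs. Since geodesics of $\A_n$ preserve common arcs,
Lemma~\ref{lem:costly} still bounds their distance in $\A_n$. The path of
Lemma~\ref{lem:cheap} is a path in $\FB(\Ps)$. Hence
$$
d_{\A_n}(U,V)-d_{\FB(\Ps)}(U,V)\geq q-4m\geq\frac{D-2m}{m\beta h}-4m-1.
$$
The theorem follows with $\varepsilon=1/(2m\beta h)$ and $D_0$ large enough.
\end{proof}

\end{document}
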